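\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\begin{document}

\title{Provable QRNG protocols against entangled devices in the
dimension-bounded prepare-and-measure scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two Quantum Random Number Generator (QRNG) protocols in the
Prepare \& Measure (P\&M) scenario that stay secure when the provider entangles
the two devices with each other and with her own quantum memory. The honest
devices use no entanglement, and the only bound imposed is on the dimension of
the message. The first protocol is based on the Hidden Matching game. With a
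$d$-dimensional message and winning probability $(1+\beta)/2$, it certifies
$\beta\log_2 d-O(\log\log d)$ private bits per round, without i.i.d.\ or
fair-sampling assumptions. We show that no noise-tolerant protocol has a
leading term larger than $\log_2 d$. The second protocol is based on state
exclusion and has a positive rate in every dimension $d\ge3$. Since qubits are
known to be insecure in this model, certification is possible exactly when
$d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

A certified random number generator should let its user infer, from inputs and
outputs, that even the manufacturer cannot predict the outputs. In the P\&M
scenario one device sends a quantum message and a second device measures it. If
the message is unrestricted, it can carry the whole input of the first device,
and nothing can be certified. The usual restriction is a bound on its
dimension, which gives the semi-device-independent generators
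of~\cite{li,lunghi}; see~\cite{review} for a review.

Samanta, Maitra and Paul~\cite{smp} set out to remove trust in the provider.
They proposed two qubit protocols, one built on the self-test
of~\cite{tavakoli} and one on a pseudo-telepathy game, with rates of $1$ and
$1/2$ bit per qubit. Their analysis concerns ideal statistics, i.i.d.\ rounds,
fair sampling, and devices that are at most classically correlated. For
classically correlated devices, Roch i Carceller and Chaves~\cite{rc} have
since certified the largest possible amount, $2\log_2d$ bits, when their
witness is saturated.

An untrusted provider can also entangle the devices~\cite{tpwp}. Devices with
quantum memory can even build up entanglement through their own channel. Under
an energy bound, randomness can still be certified~\cite{ranu}. Under a
dimension bound, the results known to us for unentangled honest devices are all
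negative. It is proved in~\cite{rc} that every qubit protocol then fails, as
does every protocol, in any dimension, that generates from a single
preparation. The authors suggest that certification may need either the
assumption that no entanglement is shared, or honest correlations that require
entanglement. We show that it needs neither.

Our tests come from communication complexity. Hidden Matching separates quantum
from classical one-way communication~\cite{bjk,brsw}. Chatterjee, Kundu and
Podder~\cite{ckp} bounded the min-entropy of the output distribution of one-way
protocols for its repeated version. We need the entropy conditioned on a system
entangled with the devices, which can vanish even when the output distribution
is uniform. State exclusion was used for communication lower bounds
in~\cite{hb}, and measures of sets of states in~\cite{montina}. For $d\ge4$ no
finite classical alphabet simulates a quantum message exactly~\cite{gsv}. Our
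second protocol needs a lower bound on a smaller quantity than the alphabet
size, also for $d=3$, and we prove it directly.

\subsection*{Our Contributions}
\begin{enumerate}
\item We bound the entropy of the Hidden Matching output for arbitrarily
entangled devices (Theorem~\ref{main}). The bound is linear in the score and
keeps its leading term even if the message really consists of $d^{o(1)}$ qubits
instead of $\log_2d$.
\item We obtain a protocol $\mathcal R$ with finite-size security against
devices with quantum memory (Theorem~\ref{finite}). Its rate tends to $\beta$
bits per transmitted qubit as $d$ grows.
\item We show that the bound is tight up to $O(\log\log d)$ at every score, and
that no noise-tolerant protocol with unentangled honest devices exceeds
$\log_2d+O(\log\log d)$ (Theorem~\ref{opt}).
\item We give a protocol $\mathcal S$ with a positive rate against the same
adversary in every dimension $d\ge3$ (Theorem~\ref{three} and
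Corollary~\ref{cor}).
\end{enumerate}

\subsection*{Organization of the Paper}
Section~\ref{prelim} fixes the model and recalls the game and the earlier
protocols. Section~\ref{protoR} describes $\mathcal R$, and
Section~\ref{secR} proves its security and optimality.
Sections~\ref{protoS} and~\ref{secS} describe and analyze $\mathcal S$.
Section~\ref{compare} compares the protocols, and Section~\ref{concl} lists
open problems.

\section{Preliminaries}
\label{prelim}
Hilbert spaces have finite but otherwise arbitrary dimension. We write $\log$
for $\log_2$ and measure conditional entropies $H$ in bits. The von Neumann
entropy $S(\rho)$ and relative entropy $S(\rho\|\sigma)$ are in nats. The
operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$. Also $\langle A,B\rangle=\tr A^\dagger B$ and $z_+=\max(z,0)$.

\subsection{The Adversarial Model}
A \emph{strategy of message dimension $D$} for one round is the following.
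\begin{enumerate}
\item Eve prepares any state $\omega_{R_1R_2E}$. She places $R_1$ in the
preparation device and $R_2$ in the measurement device.
\item Inputs $x$ and $y$ are drawn uniformly, independently of each other and
of $\omega$.
\item The preparation device applies an $x$-dependent channel to $R_1$ and
sends a register $M$ of dimension $D$. Whatever it retains may be added to $E$.
\item The measurement device applies a $y$-dependent POVM $\{B_{b|y}\}$ to
$MR_2$ and outputs $b$.
\end{enumerate}
Let $\rho_x$ be the state of $MR_2$. The \emph{behavior} of the strategy is
$p(b|x,y)=\tr\rho_xB_{b|y}$. Its randomness is $H(B|XYE)$, so Eve is told both
inputs.

We may take all measurements to be projective. Indeed, a Naimark dilation with
one pure ancilla in $R_2$ leaves the state of $BXYE$ unchanged. For a
projective measurement $\{P_e\}$, put
\[
\Delta\rho=\sum_eP_e\rho P_e,\qquad
C(\rho)=S(\Delta\rho)-S(\rho)=S(\rho\|\Delta\rho).
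\]
The function $C$ is continuous and convex. We use the model only through two
standard facts; for the second see~\cite{coles}.

\begin{lemma}\label{basic}
(i) There is a state $\sigma$ with $\rho_x\le D^2\sigma$ for all $x$.
(ii) If $\{P_e\}$ is a coarse-graining of the measurement $y$, then
$H(B|E,X=x,Y=y)\ln2\ge C(\rho_x)$.
\end{lemma}
\begin{proof}
(i) Averaging $\rho_x$ over the $D^2$ Weyl unitaries on $M$ gives
$\sigma=(I/D)\otimes\omega_{R_2}$. One term of the average is $\rho_x/D^2$.

(ii) The entropy cannot increase if we replace $b$ by $e$ and enlarge $E$ to a
purification of $\rho_x$. Then $E$ has entropy $S(\rho_x)$. Given $e$, the
global state is still pure, so $e$ and $E$ together have entropy
$S(\Delta\rho_x)$.
\end{proof}

\subsection{Hidden Matching Game}
Let $d\ge4$ be even. Partition the edges of the complete graph on
$\{1,\dots,d\}$ into perfect matchings $\mathcal M_1,\dots,\mathcal M_{d-1}$.
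The inputs are $x\in\{\pm1\}^d$ and $y\in\{1,\dots,d-1\}$. The output
$b=(e,r)$ is an edge $e=\{i,j\}\in\mathcal M_y$ and a sign $r$, so it takes $d$
values. The game is won if $r=x_ix_j$. The \emph{bias} is
$\beta=2\Pr[\mathrm{win}]-1$.

The quantum strategy of~\cite{bjk} is to send
$\ket{\psi_x}=d^{-1/2}\sum_ix_i\ket i$ and to measure in the basis
$(\ket i\pm\ket j)/\sqrt2$, $\{i,j\}\in\mathcal M_y$. It always wins, and its
edge is uniform in $\mathcal M_y$.

\subsection{Revisiting the Protocols by Samanta et al.}
Both protocols of~\cite{smp} have four preparations. With one shared ebit,
dense coding therefore delivers $x$ to the measurement device. That device can
sample the expected statistics with coins known to Eve, so that $H(B|XYE)=0$.

Their second protocol already fails if the devices share one random bit
$\lambda$. It has inputs $x_0x_1$ and $x_2$, and it expects $b=x_1$ when
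$x_0\oplus x_1\oplus x_2=0$ and a uniform $b$ otherwise. Sending the classical
bit $m=x_1\oplus\lambda(x_0\oplus x_1)$ and answering $b=m\oplus\lambda x_2$
reproduces this exactly.

More qubit preparations do not help against entanglement. Two classical bits
and shared randomness simulate every qubit P\&M experiment~\cite{rtq}, and
dense coding supplies the two bits. This is the qubit no-go result
of~\cite{rc}.

\section{The QRNG Protocol $\mathcal R$ based on the Hidden Matching Game}
\label{protoR}
We make three assumptions.
\begin{enumerate}
\item Between the arrival of the inputs of a round and its output, the only
communication is one message of dimension at most $D$, where $D\ge d$, from the
preparation device to the measurement device.
\item The inputs of each round and the hashing seed are uniform and independent
of all that precedes them. Eve may learn them.
\item The devices do not communicate with Eve during or after the run.
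\end{enumerate}
The devices may keep quantum memories and may interact freely with each other
between rounds. Define
\begin{equation}\label{Lambda}
\Lambda=\log\frac{d-1}{6(\ln D)^3(\ln d)^2},
\end{equation}
and suppose that $\Lambda>0$. Fix a number of rounds $n$, a threshold
$\beta_0\in(0,1]$ and an error $\varepsilon\in(0,1)$ for which the length $L$
below is positive.

\medskip\noindent{\bf Quantum Part of $\mathcal R$} (repeated $n$ times):
\begin{enumerate}
\item Draw $x$ and $y$ and give them to the respective devices.
\item The preparation device sends $\ket{\psi_x}$.
\item The measurement device measures in the basis of $\mathcal M_y$ and
returns $b$.
\end{enumerate}
{\bf Classical Post-Processing Part of $\mathcal R$:}
\begin{enumerate}
\item Abort if fewer than $n(1+\beta_0)/2$ rounds are won.
\item Otherwise apply a random two-universal hash function to $b_1\dots b_n$,
with output length
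\[
L=\Big\lfloor n(\beta_0\Lambda-13)
-6(\log d)\sqrt{n\big(1+4\log(1/\varepsilon)\big)}
-2\log(1/\varepsilon)\Big\rfloor .
\]
\end{enumerate}

\begin{remark}
Suppose honest devices have white-noise visibility $\nu$ and detection
efficiency $\eta$, and give a fixed answer when nothing is detected. Their bias
is $\eta\nu$. If $\eta\nu>\beta_0$, Hoeffding's inequality bounds the abort
probability by $e^{-n(\eta\nu-\beta_0)^2/2}$. Thus any fixed positive
visibility and efficiency suffice for large $d$, and no round is discarded.
\end{remark}

\section{Security Proofs of the QRNG Protocol $\mathcal R$}
\label{secR}
\subsection{Proof of the Single-Round Entropy Bound}
The idea is to study how $\rho_x$ changes when one sign $x_j$ is flipped. We
split the change into two parts (Lemma~\ref{split}). The first is generated by
an operator of small norm, and any score earned from it is paid for in entropy
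(Lemma~\ref{witness}). The second has small trace norm, because a short message
cannot be sensitive to many signs (Lemma~\ref{smooth}). It contributes little
to the score, because the operator that reads it is small (Lemma~\ref{tail}).

Let $\{B_{e,r}\}$ be the projectors for the unique setting $y$ with
$e\in\mathcal M_y$. Put
\[
P_e=B_{e,+}+B_{e,-},\qquad O_e=B_{e,+}-B_{e,-},\qquad
V_j=\frac1{d-1}\sum_{i\ne j}x_iO_{\{i,j\}} .
\]
Then $O_e^2=P_e$. Let $\rho_{j,\pm}$ be $\rho_x$ with $x_j$ set to $\pm1$, and
let $\delta_j=(\rho_{j,+}-\rho_{j,-})/2$. Both $V_j$ and $\delta_j$ depend only
on the signs other than $x_j$. Hence
\begin{equation}\label{bias}
\beta=\frac1{d-1}\sum_{i<j}\E_x\,x_ix_j\tr\rho_xO_{\{i,j\}}
=\frac12\sum_j\E_x\tr V_j\delta_j .
\end{equation}
For two states we write
$\ell(\rho,\rho')=(1-\|\sqrt\rho\sqrt{\rho'}\|_1)/2$.

The first lemma is a form of Kosaki's variational formula~\cite{kosaki}, a tool
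brought to randomness certification in~\cite{bff}. We prove it with the
distribution of Nussbaum and Szko\l a~\cite{ns}.

\begin{lemma}\label{witness}
Let $\rho>0$ be a state and $\{P_e\}$ a projective measurement. There are
functions $\kappa_e(s)\ge0$ with
\begin{equation}\label{int}
\int_0^1\sum_e\kappa_e(s)\frac{ds}s\le C(\rho)+\ln2
\end{equation}
such that, for every $s>0$ and every operator $T$ with $P_eT=T$,
\begin{equation}\label{var}
\kappa_e(s)\ge2\re\tr\rho T-\tr T\rho T^\dagger-\frac{\|T\|^2}s\tr\rho P_e .
\end{equation}
\end{lemma}
\begin{proof}
Diagonalize $\rho=\sum_ap_a\ket a\bra a$ and
$\Delta\rho=\sum_kq_k\ket k\bra k$, with each $\ket k$ in the range of one
$P_e$. In that case we write $k\in e$. Let $Z$ take the value $p_a/q_k$ with
probability $p_a|\langle k|a\rangle|^2$. Then $\E\ln Z=C(\rho)$ and
$\E Z^{-1}=1$. Define
\[
\kappa_e(s)=\sum_{a}\sum_{k\in e}
\frac{p_a^2|\langle k|a\rangle|^2}{p_a+q_k/s},
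\qquad\text{so that}\qquad
\sum_e\kappa_e(s)=\E\frac{sZ}{1+sZ}.
\]
The integral in~\eqref{int} is $\E\ln(1+Z)=\E\ln Z+\E\ln(1+Z^{-1})$. By
Jensen's inequality the last term is at most $\ln2$.

Put $t_{ka}=\bra kT\ket a$. Completing the square gives
\[
\frac{p_a^2|\langle k|a\rangle|^2}{p_a+q_k/s}\ge
2p_a\re\big(\langle a|k\rangle t_{ka}\big)-p_a|t_{ka}|^2
-\frac{q_k}s|t_{ka}|^2 .
\]
Sum over $a$ and $k\in e$. Since $\sum_a|t_{ka}|^2\le\|T\|^2$ and
$\sum_{k\in e}q_k=\tr\rho P_e$, we get~\eqref{var}.
\end{proof}

The next proof uses the Fuchs--Caves operator $\Gamma$~\cite{fc} and the
geometric-mean smoothing operator $G$ of Regula, Lami and Datta~\cite{rld}.

\begin{lemma}\label{split}
Let $\rho_\pm>0$ be states and let $\theta>0$. Write
$\delta=(\rho_+-\rho_-)/2$, $\bar\rho=(\rho_++\rho_-)/2$ and
$\ell=\ell(\rho_+,\rho_-)$. There is a Hermitian operator $\Xi$ with the
following properties.

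(i) For every Hermitian $O$ such that $P=O^2$ is a projector, there are
operators $T_\pm=PT_\pm$ with $\|T_\pm\|\le2\theta$ and
\[
\frac12\sum_\pm\big(2\re\tr\rho_\pm T_\pm-\tr T_\pm\rho_\pm T_\pm^\dagger\big)
\ge\tr O(\delta-\Xi).
\]

(ii) For every Hermitian $V$ and every $v>0$,
\[
|\tr V\Xi|\le v\ell\,(2+1/\theta)+\tr\bar\rho\,(|V|-v)_+ .
\]
\end{lemma}
\begin{proof}
\emph{Construction.} Let
$\Gamma=\rho_+^{-1/2}(\rho_+^{1/2}\rho_-\rho_+^{1/2})^{1/2}\rho_+^{-1/2}$.
Then $\Gamma>0$, $\Gamma\rho_+\Gamma=\rho_-$ and $\tr\Gamma\rho_+=1-2\ell$.
Put $\Psi_+=\rho_+^{1/2}$ and $\Psi_-=\Gamma\Psi_+$, so that
$\Psi_\pm\Psi_\pm^\dagger=\rho_\pm$. Define matrices $m,u,w$ by
\[
\Psi_\pm=m\pm u,\qquad
w=\min(1,\Gamma)\Psi_+=\min(\Gamma^{-1},1)\Psi_- .
\]
Then $u=(1-\Gamma)\Psi_+/2$ and $m-w=|1-\Gamma|\Psi_+/2$. Consequently
\[
\delta=um^\dagger+mu^\dagger,\quad
\bar\rho=mm^\dagger+uu^\dagger,\quad
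\|u\|_2^2=\|m-w\|_2^2=\ell,\quad
\|w\Psi_\pm^{-1}\|\le1 .
\]
Let $A=\theta^2w^\dagger w$, $J=A+u^\dagger u$ and
$G=J^{-1/2}(J^{1/2}AJ^{1/2})^{1/2}J^{-1/2}$. Then $GJG=A$. Since $A\le J$,
operator monotonicity of the square root gives $0\le G\le1$. Hence
\begin{equation}\label{G}
\tr(1-G)J\le\tr(1-G^2)J=\tr(J-A)=\ell .
\end{equation}
Put
\[
c=uG,\qquad \Xi=u(1-G)m^\dagger+m(1-G)u^\dagger .
\]
We have $c^\dagger c\le GJG=\theta^2w^\dagger w$. Therefore
$\|cw^{-1}\|\le\theta$, and so $\|c\Psi_\pm^{-1}\|\le\theta$.

\emph{Property (i).} Take $T_\pm=(O\pm P)c\Psi_\pm^{-1}$. Then
$\tr\rho_\pm T_\pm=\langle m\pm u,(O\pm P)c\rangle$ and
$\tr T_\pm\rho_\pm T_\pm^\dagger=2\langle c,(P\pm O)c\rangle$. The left side of
(i) is therefore
\[
2\re\langle m,Oc\rangle+2\re\langle u,Pc\rangle-2\langle c,Pc\rangle .
\]
The first term is $\tr O(\delta-\Xi)$. The other two add up to
$2\tr[u^\dagger Pu\,(G-G^2)]\ge0$.

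\emph{Property (ii).} By the Cauchy--Schwarz inequality and~\eqref{G},
\[
2\|u(1-G)w^\dagger\|_1\le2\|u\sqrt{1-G}\|_2\,\|w\sqrt{1-G}\|_2
\le\theta^{-1}\tr(1-G)J\le\ell/\theta .
\]
Also $2\|u(1-G)(m-w)^\dagger\|_1\le2\ell$. Thus
$\|\Xi\|_1\le\ell(2+1/\theta)$. Clip the eigenvalues of $V$ to $[-v,v]$. This
gives $V=V'+V''$ with $\|V'\|\le v$ and $|V''|=(|V|-v)_+$. Then
$|\tr V'\Xi|\le v\|\Xi\|_1$, and
\[
|\tr V''\Xi|\le2\,\big\||V''|^{1/2}m\big\|_2\,\big\||V''|^{1/2}u\big\|_2
\le\tr\bar\rho\,|V''| .\qedhere
\]
\end{proof}

For $t\ge0$ let $\rho^t_x=\E_z\,\rho_{(x_1z_1,\dots,x_dz_d)}$, where the $z_i$
are independent signs of mean $e^{-t}$. This noise is used only in the
analysis.

\begin{lemma}\label{smooth}
Suppose $0<\rho_x\le D^2\sigma$ for all $x$. For every $\tau>0$ there is
$t\in(0,\tau)$ with
$\sum_j\E_x\,\ell(\rho^t_{j,+},\rho^t_{j,-})\le(\ln D)/\tau$.
\end{lemma}
\begin{proof}
Let $\chi(t)=\E_xS(\rho_x^t\|\sigma)$. Operator monotonicity of the logarithm
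gives $0\le\chi\le2\ln D$. We have
$\frac{d}{dt}\rho^t_x=-\sum_jx_j\delta^t_j$, which is traceless and has mean
zero over $x$. Hence
\[
-\chi'(t)=\sum_j\E_x\,x_j\tr\delta^t_j\ln\rho^t_x
=\frac14\sum_j\E_x\big[S(\rho^t_{j,+}\|\rho^t_{j,-})
+S(\rho^t_{j,-}\|\rho^t_{j,+})\big].
\]
The standard bound $S(\rho\|\rho')\ge-2\ln\|\sqrt\rho\sqrt{\rho'}\|_1$ implies
$S(\rho\|\rho')\ge4\ell(\rho,\rho')$. So $-\chi'(t)$ is at least twice the sum
in the statement. By the mean value theorem, $-\chi'(t)\le2(\ln D)/\tau$ for
some $t\in(0,\tau)$.
\end{proof}

\begin{lemma}\label{tail}
Suppose $\rho_x\le D^2\sigma$ for all $x$. For every $j$ and every $v>0$,
\[
\E_x\tr\rho_x(|V_j|-v)_+\le\frac{2D^2e^{-(d-1)v^2/2}}{(d-1)v}.
\]
\end{lemma}
\begin{proof}
Expand $\E_xV_j^{k}$. Every product of signs has mean $0$ or $1$, and every
product of operators $O_e$ has norm at most $1$. Thus
$\|\E_xV_j^k\|\le\E\xi^k$, where $\xi$ is the average of $d-1$ independent
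uniform signs. For $\gamma>0$ it follows that
$\|\E_x\cosh\gamma V_j\|\le\E\cosh\gamma\xi\le e^{\gamma^2/(2(d-1))}$. Now use
$(|V_j|-v)_+\le2\gamma^{-1}e^{-\gamma v}\cosh\gamma V_j$ and
$\rho_x\le D^2\sigma$, with $\gamma=(d-1)v$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge4$ be even, let $D\ge d$, and let $\Lambda>0$ be as
in~\eqref{Lambda}. Every strategy of message dimension $D$ with bias $\beta$ in
the Hidden Matching game satisfies
\[
H(B|XYE)\ge\beta\Lambda-13 .
\]
For $D=d$ and $\beta\ge0$, this is $\beta(\log d-5\log\log d)-O(1)$.
\end{theorem}
\begin{proof}
We may assume $\beta\ge0$. Put
\[
v=\sqrt{\frac{6\ln D}{d-1}},\qquad a=v\ln D\ln d,
\]
so that $a^2=2^{-\Lambda}<1$. Let $C_y$ be the function $C$ for the measurement
$\{P_e\}_{e\in\mathcal M_y}$. We show that all states $\rho_x\le D^2\sigma$
satisfy
\begin{equation}\label{goal}
\E_{x,y}C_y(\rho_x)\ge\beta\ln a^{-2}-8-\ln2 ,
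\end{equation}
with $\beta$ given by~\eqref{bias}. The theorem then follows from
Lemma~\ref{basic}, since $1+8/\ln2<13$. Both sides of~\eqref{goal} are
continuous. After mixing each $\rho_x$ and $\sigma$ with the same small weight
of the maximally mixed state, we may therefore assume $\rho_x>0$.

\emph{Step 1: smoothing.} Take $t$ from Lemma~\ref{smooth} with
$\tau=1/\ln d$, and replace $\rho_x$ by $\rho_x^t$. The bound
$\rho_x\le D^2\sigma$ persists. By convexity, the left side of~\eqref{goal}
does not increase. The bias becomes $\beta'=e^{-2t}\beta\ge\beta-2/\ln d$. With
$\ell_j=\ell(\rho_{j,+},\rho_{j,-})$, we now have $v\sum_j\E_x\ell_j\le a$.

\emph{Step 2: splitting.} Let $\kappa_{e,x}$ be the functions of
Lemma~\ref{witness} for $\rho_x$, and put
$\kappa(s)=\E_{x,y}\sum_{e\in\mathcal M_y}\kappa_{e,x}(s)$. Fix $s,\theta>0$.
Let $\Xi_j$ be the operator of Lemma~\ref{split} for the pair $\rho_{j,\pm}$.
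The same $\Xi_j$ serves all edges at $j$. For $e=\{i,j\}$, apply
Lemma~\ref{split}(i) with $O=x_iO_e$ and insert $T_{x_j}$ in~\eqref{var}. This
gives
\[
\E_x\kappa_{e,x}(s)\ge\E_x\,x_i\tr O_e(\delta_j-\Xi_j)
-\frac{4\theta^2}s\,\E_x\tr\rho_xP_e .
\]
Sum over ordered pairs $(i,j)$ and divide by $2(d-1)$. By~\eqref{bias},
\begin{equation}\label{step2}
\kappa(s)\ge\beta'-\frac12\sum_j\E_x\tr V_j\Xi_j-\frac{4\theta^2}s .
\end{equation}

\emph{Step 3: the remainder.} Since $V_j$ does not depend on $x_j$,
Lemmas~\ref{split}(ii) and~\ref{tail} give
\[
\frac12\sum_j\E_x|\tr V_j\Xi_j|
\le a+\frac a{2\theta}+\frac{d\,D^2D^{-3}}{(d-1)v}
\le2a+\frac a{2\theta}.
\]
Here we used $d\le D$ and $1/((d-1)v)=v/(6\ln D)\le a$. With
$\theta=(as)^{1/3}/2$, inequality~\eqref{step2} becomes
\[
\kappa(s)\ge\beta'-2a-2(a^2/s)^{1/3}.
\]

\emph{Step 4: integration.} Integrate against $ds/s$ over $[a^2,1]$, and
use~\eqref{int} and $\kappa\ge0$:
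\[
\E_{x,y}C_y(\rho_x)+\ln2\ge\beta'\ln a^{-2}-2a\ln a^{-2}-6(1-a^{2/3}).
\]
From $\ln z\le z/2$ we get $2a\ln a^{-2}=12a\ln a^{-1/3}\le6a^{2/3}$. The right
side is thus at least $\beta'\ln a^{-2}-6$. Finally $\ln a^{-2}\le\ln d$, so
$\beta'\ln a^{-2}\ge\beta\ln a^{-2}-2$. This proves~\eqref{goal}.
\end{proof}

\subsection{Proof of Randomness of the Protocol $\mathcal R$}
We use the following case of the entropy accumulation
theorem~\cite[Theorem~4.4]{dfr}. Let $n$ channels act in turn on a memory that
may be entangled with $E$. The $k$th channel emits classical values $B_k$ and
$I_k$, and a test value $W_k$ computed from them. Suppose that $I_k$ is
independent of $E$ and the earlier values, taken jointly. Let $\varphi$ be an
affine function with $H(B_k|I_kE')\ge\varphi(\text{law of }W_k)$ for every
state of the memory and a reference system $E'$. Let $\Omega$ be an event on
$W^n$ on which $\varphi(\text{frequencies of }W^n)\ge h$. Then, conditioned on
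$\Omega$,
\begin{equation}\label{eat}
H_{\min}^\varepsilon(B^n|I^nE)\ge nh
-2\big(\log(1+2|B|)+\lceil\|\nabla\varphi\|_\infty\rceil\big)
\sqrt{n\big(1-2\log(\varepsilon\Pr[\Omega])\big)} .
\end{equation}
We also use the leftover hash lemma~\cite{tssr}. It states that two-universal
hashing to $L$ bits gives a string within trace distance
$2\varepsilon+\frac12 2^{-(H^\varepsilon_{\min}-L)/2}$ of one that is uniform
and independent of the side information and the seed.

\begin{theorem}\label{finite}
Let $\Omega$ be the event that $\mathcal R$ does not abort, $K$ its output and
$F$ the hash function. Under the assumptions of Section~\ref{protoR},
\[
\Pr[\Omega]\cdot\tfrac12\big\|\rho_{KFX^nY^nE|\Omega}
-2^{-L}I_K\otimes\rho_{FX^nY^nE|\Omega}\big\|_1\le3\varepsilon .
\]
\end{theorem}
\begin{proof}
We may assume $\Pr[\Omega]\ge\varepsilon$. Take the memory to be $R_1R_2$, let
$I_k=(X_k,Y_k)$, and let $W_k$ record whether round $k$ is won. Whatever the
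state of the memory, and whatever the devices do before the inputs arrive, the
round is a strategy of message dimension $D$. By Theorem~\ref{main}, we may
therefore take
$\varphi(q)=\Lambda\,(q(\mathrm{win})-q(\mathrm{lose}))-13$ and
$h=\beta_0\Lambda-13$.

We have $|B|=d$, $\|\nabla\varphi\|_\infty\le2\Lambda$ and
$\Lambda\le\log d-2$. The factor before the square root in~\eqref{eat} is thus
at most $6\log d$. Hence $H^\varepsilon_{\min}\ge L+2\log(1/\varepsilon)$, and
the leftover hash lemma gives the claim.
\end{proof}

The output is thus independent of the inputs, up to the stated error. The
inputs may be published. If they are kept private instead, the $L$ output bits
are a net addition to the user's private randomness.

\subsection{Proof of Optimality}
Part (ii) below applies the sampling idea behind Winter's measurement
compression~\cite{winter}.

\begin{theorem}\label{opt}
(i) For every $\beta\in[0,1]$ there is a Hidden Matching strategy of message
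dimension $d$ with bias $\beta$ and $H(B|XYE)=\beta\log(d/2)$.

(ii) Let $p$ be any behavior produced by $d$-dimensional states and POVMs
without shared entanglement, and let $\epsilon\in(0,1)$. There is a strategy of
message dimension $d$, using only shared randomness, that is within total
variation distance $2\epsilon$ of $p$ for all inputs and has
\[
H(B|XYE)\le\log(N+1),\qquad
N=\lceil3d\,\epsilon^{-2}\ln(d^2/\epsilon)\rceil .
\]
\end{theorem}
\begin{proof}
(i) Using a coin known to Eve, play honestly with probability $\beta$ and give
a fixed answer otherwise.

(ii) Condition on any shared randomness in the realization of $p$. Refine each
POVM into elements $w_k\ket{\phi_k}\bra{\phi_k}$ with unit vectors $\phi_k$, so
that $\sum_kw_k=d$. For each setting, Eve draws $k_1,\dots,k_N$ independently
with probabilities $w_k/d$ and gives them to the measurement device. Call the
draw good if $\sum_l\ket{\phi_{k_l}}\bra{\phi_{k_l}}\le(1+\epsilon)N/d$. By the
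matrix Chernoff bound~\cite{tropp}, it is bad with probability at most
$d\,e^{-\epsilon^2N/(3d)}\le\epsilon/d$.

On a good draw, the device uses the $N$ effects
$\frac d{(1+\epsilon)N}\ket{\phi_{k_l}}\bra{\phi_{k_l}}$ and one completing
effect. On the completing outcome, and on a bad draw, it gives a fixed answer.
Given the draw there are at most $N+1$ answers.

On any state, the sampled effects produce each $k$ with at most its original
probability. Their total probability is at least
$(1-d\Pr[\mathrm{bad}])/(1+\epsilon)\ge1-2\epsilon$. This bounds the total
variation distance.
\end{proof}

Hence a protocol that accepts all behaviors within a fixed distance of the
honest one has rate at most $\log d+\log\log d+O(1)$. In particular, the value
$2\log d$ of~\cite{rc} does not survive a fixed tolerance as $d$ grows.

\section{The QRNG Protocol $\mathcal S$ based on State Exclusion}
\label{protoS}
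Theorem~\ref{main} is useful only for large $d$. We now find the smallest
dimension in which certification is possible. From here on $D=d\ge3$, and $\mu$
is the Haar measure on pure states of $\mathbb C^d$.

A finite set $\{\psi_x\}_{x\in U}$ of states is \emph{antidistinguishable} if
some POVM $\{M_x\}_{x\in U}$ has $\bra{\psi_x}M_x\ket{\psi_x}=0$ for all
$x\in U$. Draw $\psi_1,\dots,\psi_N$ independently from $\mu$, once and for
all, and make the list public. The \emph{exclusion experiment} has these $N$
preparations. It has one setting for each antidistinguishable subset, namely an
excluding POVM. It has one further setting $y_0$, the measurement
$\{\ket0\bra0,I-\ket0\bra0\}$ with outcomes $0$ and $1$. Call its behavior
$p_N$.

\medskip\noindent{\bf Quantum Part of $\mathcal S$:} Run the exclusion
experiment $n$ times with uniform inputs.

\smallskip\noindent{\bf Classical Post-Processing Part of $\mathcal S$:}
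Evaluate the affine function $\varphi$ of Corollary~\ref{cor} on the
frequencies of $(x,y,b)$. Abort if its value is below $h/2$, with $h$ from
Theorem~\ref{three}. Otherwise hash the outputs as in $\mathcal R$, to the
length allowed by~\eqref{eat}.

\section{Security Proofs of the QRNG Protocol $\mathcal S$}
\label{secS}
\subsection{Predictable Strategies and Their Supports}
Fix finite input sets $\mathcal X,\mathcal Y$ and finite output sets. Let
$\lambda=(\lambda_y)_y$ range over lists containing one answer for each
setting. Let $\mathcal C$ be the compact set of behaviors of the form
\begin{equation}\label{classical}
p(b|x,y)=\sum_{\lambda:\lambda_y=b}p(\lambda|x),\qquad
0\le p(\lambda|x)\le q_\lambda,\qquad\sum_\lambda q_\lambda\le d^2 .
\end{equation}
Such models appear in the study of information-restricted
correlations~\cite{info} and of the one-way efficiency bound~\cite{shaya}. The
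next proof uses the fact that predictable measurements can be performed one
after another, as in~\cite{ms} for nonlocal games.

\begin{lemma}\label{seq}
If $p\notin\mathcal C$, there are $\eta,h>0$ such that every strategy of
message dimension $d$ whose behavior is entrywise within $\eta$ of $p$ has
$H(B|XYE)\ge h$.
\end{lemma}
\begin{proof}
Take a strategy with $H(B|XYE)=H$, and let $\Delta_y$ be the pinching by
$\{B_{b|y}\}$. Lemma~\ref{basic}(ii) and Pinsker's inequality give
$\|\Delta_y\rho_x-\rho_x\|_1\le\zeta$ for all $x,y$, where
$\zeta=\sqrt{2|\mathcal X||\mathcal Y|H\ln2}$.

Perform all the measurements in order. This is a single POVM $\{N_\lambda\}$.
By Lemma~\ref{basic}(i), it gives a behavior in $\mathcal C$ with
$q_\lambda=d^2\tr\sigma N_\lambda$. Measurement $y$ now acts on
$\Delta_{y-1}\cdots\Delta_1\rho_x$. By telescoping and contractivity, this
state is within $|\mathcal Y|\zeta$ of $\rho_x$ in trace norm. The behavior of
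the strategy is therefore within $|\mathcal Y|\zeta$ of $\mathcal C$.

Let $\eta$ be half the distance from $p$ to $\mathcal C$. Then
$|\mathcal Y|\zeta\ge\eta$, which bounds $H$ from below.
\end{proof}

A \emph{cone} is a set of pure states
\[
\mathcal K=\Big\{\psi:\ |\langle e_0|\psi\rangle|^2\ge
\sum_{k=1}^{d-1}|\langle e_k|\psi\rangle|^2/h_k\Big\},
\]
where $(e_k)$ is an orthonormal basis, $h_k>0$ and $\sum_kh_k=1$. If all $h_k$
are equal, it is the \emph{cap} $|\langle e_0|\psi\rangle|^2\ge1-1/d$.

\begin{lemma}\label{cone}
Every nonempty finite set of pure states that is not antidistinguishable lies
in a cone. Moreover $\mu(\mathcal K)=\prod_kh_k/(1+h_k)\le d^{1-d}$.
\end{lemma}
\begin{proof}
Semidefinite duality~\cite{bjop} gives
\[
\min_{\{M_x\}}\sum_x\bra{\psi_x}M_x\ket{\psi_x}
=\max\{\tr A:\ A\le\ket{\psi_x}\bra{\psi_x}\text{ for all }x\}.
\]
So some feasible Hermitian $A$ has positive trace. It is nonpositive on a
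hyperplane $\psi_x^\perp$, and hence has exactly one positive eigenvalue. After
rescaling, $A=\mathrm{diag}(1,-h_1,\dots,-h_{d-1})$ in an eigenbasis $(e_k)$,
with $h_k\ge0$ and $\sum_kh_k<1$. Increase the $h_k$ until they are positive
and sum to $1$. Then $A$ is still nonpositive on every $\psi_x^\perp$.

Fix $x$. Put $\alpha_k=\langle e_k|\psi_x\rangle$ and
$r=\sum_{k\ge1}|\alpha_k|^2/h_k$. The vector $z$ with $z_0=r$ and
$z_k=-\bar\alpha_0\alpha_k/h_k$ is orthogonal to $\psi_x$. Thus
$0\ge\bra zA\ket z=r^2-|\alpha_0|^2r$, so $r\le|\alpha_0|^2$. This places
$\psi_x$ in the cone.

The squared moduli of the coordinates of a Haar state are proportional to
independent unit exponential variables $\xi_k$. Hence
$\mu(\mathcal K)=\E\exp(-\sum_{k\ge1}\xi_k/h_k)=\prod_kh_k/(1+h_k)$. Since
$\ln(h/(1+h))$ is concave, the maximum is at $h_k=1/(d-1)$.
\end{proof}

For $d\ge4$ we have $d^{1-d}<d^{-2}$, which will suffice. For $d=3$ the two
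numbers are equal, and we need the setting $y_0$ and one more lemma. Write
$u(\psi)=|\langle0|\psi\rangle|^2$.

\begin{lemma}\label{poly}
For $d=3$ there is a polynomial $f$ such that
$\int_{\mathcal K}f(u)\,d\mu\ge0$ for every cap $\mathcal K$, while
$\int uf(u)\,d\mu=-26/7$.
\end{lemma}
\begin{proof}
Under $\mu$, the variable $u$ has density $2(1-u)$ and moments
$\E u^k=2/((k+1)(k+2))$. Its first orthogonal polynomials are $R_0=1$,
$R_1=3u-1$,
\[
R_2=10u^2-8u+1,\quad R_3=35u^3-45u^2+15u-1,\quad
R_4=126u^4-224u^3+126u^2-24u+1 .
\]
Up to normalization, they are the zonal spherical functions of
$\mathbb{CP}^2$. For the cap $\mathcal K$ with center $\phi$, the Funk--Hecke
formula gives
\[
\int_{\mathcal K}R_l(u)\,d\mu=m_lR_l(u(\phi)),\qquad
m_l=\frac1{R_l(1)}\int_{2/3}^12(1-t)R_l(t)\,dt .
\]
Direct integration yields
\[
(m_0,\dots,m_4)=\Big(\frac19,\ \frac2{27},\ \frac8{243},\ \frac1{243},\
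-\frac8{1215}\Big),
\]
and none of these is zero. Expand $g=(5u-2)^2(5u-4)^2$ as
$\sum_{l\le4}g_lR_l$, and put $f=\sum_lg_lR_l/m_l$. The integral of $f$ over
the cap is then $g(u(\phi))\ge0$.

The moments give $\E g=37/3$ and $\E[ug]=23/21$. Since $u=(R_0+R_1)/3$,
orthogonality gives
\[
\E[uf]=\frac{\E g}{3m_0}+\frac{\E[gR_1]}{3m_1}
=\frac{27}2\,\E[ug]-\frac32\,\E g=-\frac{26}7 .\qedhere
\]
\end{proof}

\subsection{Proof of Randomness of the Protocol $\mathcal S$}
\begin{theorem}\label{three}
Let $d\ge3$. Almost surely, for all sufficiently large $N$, there are
$\eta,h>0$ such that every strategy of message dimension $d$ whose behavior is
within $\eta$ of $p_N$ has $H(B|XYE)\ge h$.
\end{theorem}
\begin{proof}
By Lemma~\ref{seq}, it suffices to show that $p_N\notin\mathcal C$. Fix a small
$\epsilon>0$. Cones are half-spaces in the variable $\ket\psi\bra\psi$, so they
form a class of finite VC dimension. The uniform law of large
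numbers~\cite{vw} applies to their indicators, also after multiplication by a
fixed bounded function. For large $N$, the averages over $\psi_1,\dots,\psi_N$
of all the functions $1_{\mathcal K}$ are therefore within $\epsilon$ of their
Haar integrals. For $d=3$, the same holds for all $f(u)1_{\mathcal K}$ and for
$uf(u)$.

Suppose that $p_N$ has the form~\eqref{classical}. Discard every $\lambda$
whose support $U_\lambda=\{x:p(\lambda|x)>0\}$ is empty. No remaining
$U_\lambda$ is antidistinguishable. Otherwise, for its excluding setting $y$,
the answer $x=\lambda_y$ would lie in $U_\lambda$, and we would have
$0=p_N(x|x,y)\ge p(\lambda|x)>0$. By Lemma~\ref{cone}, the states of
$U_\lambda$ lie in a cone $\mathcal K_\lambda$, and
\begin{equation}\label{chain}
1=\sum_\lambda\E_xp(\lambda|x)
\le\sum_\lambda q_\lambda\E_x1_{\mathcal K_\lambda}(\psi_x)
\le\sum_\lambda q_\lambda\big(\mu(\mathcal K_\lambda)+\epsilon\big)
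\le d^{3-d}+d^2\epsilon .
\end{equation}
For $d\ge4$ and small $\epsilon$, this is a contradiction.

Now let $d=3$. Each inequality in~\eqref{chain} has slack at most $9\epsilon$.
Hence
\begin{equation}\label{slack}
\sum_\lambda\E_x\big|q_\lambda1_{\mathcal K_\lambda}(\psi_x)-p(\lambda|x)\big|
\le9\epsilon,\qquad
\sum_\lambda q_\lambda\big(\tfrac19-\mu(\mathcal K_\lambda)\big)\le9\epsilon .
\end{equation}
Here $\mu(\mathcal K)=h_1h_2/(2+h_1h_2)$, which approaches $1/9$ only if
$h_1,h_2\to1/2$. The symmetric difference of $\mathcal K$ and the cap centered
at $e_0$ then has measure tending to zero, uniformly in the basis. By
Lemma~\ref{poly} and the boundedness of $f$, there is thus a constant $c_0\ge0$
such that every cone satisfies
\begin{equation}\label{near}
\int_{\mathcal K}f(u)\,d\mu\ge-\tfrac19-c_0\big(\tfrac19-\mu(\mathcal K)\big).
\end{equation}
Write $u_x=u(\psi_x)$ and $c_1=\max_{[0,1]}|f|$. The setting $y_0$ gives
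$u_x=\sum_{\lambda:\lambda_{y_0}=0}p(\lambda|x)$. By~\eqref{slack}
and~\eqref{near},
\[
\E_x\,u_xf(u_x)
\ge\sum_{\lambda:\lambda_{y_0}=0}q_\lambda\int_{\mathcal K_\lambda}f(u)\,d\mu
-9\epsilon(1+c_1)
\ge-1-9\epsilon(1+c_0+c_1).
\]
By Lemma~\ref{poly}, the left side is at most $-26/7+\epsilon$. For small
$\epsilon$ this is again a contradiction.
\end{proof}

\begin{corollary}\label{cor}
With $N$ and $h$ as in Theorem~\ref{three}, there is an affine function
$\varphi$ such that $\varphi(p_N)>h/2$, and $H(B|XYE)\ge\varphi(p)$ for every
strategy of message dimension $d$ with behavior $p$. For fixed $\varepsilon$,
protocol $\mathcal S$ yields $nh/2-O(\sqrt n)$ bits that are secure in the
sense of Theorem~\ref{finite}. Consequently, unentangled honest devices with a
$d$-dimensional message can certify randomness against entangled providers if
and only if $d\ge3$.
\end{corollary}
\begin{proof}
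Consider the pairs $(p,t)$ such that some strategy has behavior $p$ and entropy
at most $t$. They form a convex set, since strategies can be mixed with a coin
known to both devices and to Eve. By Theorem~\ref{three}, the point
$(p_N,h/2)$ is outside the closure of this set, so a hyperplane strictly
separates the two. The set contains $(p_N,t)$ for all large $t$. The hyperplane
is therefore the graph of an affine function $\varphi$ with the stated
properties.

As the inputs are uniform, $\varphi$ is also an affine function of the law of
$(x,y,b)$. Apply~\eqref{eat} with $W_k=(X_k,Y_k,B_k)$, followed by the leftover
hash lemma. Honest devices with small enough noise pass with probability
tending to one. The impossibility for $d=2$ is the result of~\cite{rc} recalled
in Section~\ref{prelim}.
\end{proof}

\section{Comparative Analysis of Our Protocols}
\label{compare}
Table~\ref{tab} compares dimension-bounded protocols whose honest devices share
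no entanglement.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Protocol & Stated rate & Rate against & Statistics & Rounds\\
 & & entangled devices & covered & covered\\
\hline\hline
$\mathcal P,\mathcal Q$ of~\cite{smp}, $d=2$ & $1,\ 1/2$ & $0$ & ideal & i.i.d.\\
\hline
Ref.~\cite{rc}, any $d$ & $2\log d$ & $0$ & ideal (noisy for $d=2$) & single\\
\hline
$\mathcal R$, large even $d$ & $\beta\log d-O(\log\log d)$ & the same &
any fixed $\beta>0$ & with memory\\
\hline
$\mathcal S$, any $d\ge3$ & positive & the same & small noise & with memory\\
\hline
\end{tabular}
\caption{Certified bits per round in the earlier protocols and in ours.}
\label{tab}
\end{table}

The stronger security has costs. Both of our protocols need fresh inputs in
every round, about $d+\log d$ bits for $\mathcal R$. Some variation of the
preparation is unavoidable by~\cite{rc}. With our constants and $D=d$, the
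bound of Theorem~\ref{main} at $\beta=1$ becomes positive only near
$d=2^{40}$. Theorem~\ref{three} reaches the smallest possible dimension, but it
gives no explicit values of $N$, $\eta$ or $h$. Our results settle what can be
certified and the leading term of the rate. They do not yet give a practical
device.

\section{Conclusion}
\label{concl}
A bound on the message dimension is enough to certify private randomness
against a provider who entangles the devices, even though the honest devices
use no entanglement. A qutrit is necessary and sufficient. In large dimension,
Hidden Matching certifies nearly one bit per transmitted qubit, which is
optimal to leading order among noise-tolerant protocols.

Three questions remain open. The first is to find a small explicit qutrit
experiment with a useful rate. The second is whether the rate
$(1-o(1))\log d$ can be reached with inputs of length polynomial in $\log d$.
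The third is whether the $\log\log d$ loss in Theorem~\ref{main} is necessary.

\end{document}
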